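# On the Weak-Feedback Capacity of the Single-Server Queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under weak feedback, the transmitter of a queue timing channel learns when each packet enters service, but not when it departs. For unbounded service times it has been open whether this attains the full-feedback capacity. We show that the answer depends on the time model. In discrete time it does whenever the hazard rate of the service time $S$ stays close to a constant. The capacity is then $\log(1+e^{-H(S)})$, which strictly exceeds the capacity without feedback unless $S$ is geometric. In continuous time, for a class of densities containing the usual parametric families, weak feedback attains the full-feedback capacity if and only if $S$ is a shifted exponential.

## I. Introduction

A first-in-first-out queue carries information in the timing of its packets. Anantharam and Verdú [1] found its capacity $C_{\rm F}$ with full feedback. They showed that it equals the capacity $C$ without feedback when service is exponential. The geometric counterpart is in [2].

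Aptel and Tchamkerten [3] introduced weak feedback, which reveals only the instants at which services begin. Its capacity satisfies $C\le C_{\rm WF}\le C_{\rm F}$. They gave a single-letter upper bound on $C_{\rm WF}$ and two examples with $C_{\rm WF}<C_{\rm F}$. Sahasranand and Tchamkerten [4] extended the strict inequality to bounded service times, under mild conditions in continuous time. For unbounded service times they found the single-letter method inconclusive, and left open whether $C_{\rm WF}<C_{\rm F}$ or $C_{\rm WF}=C_{\rm F}$ (see the discussion after [4, Theorem 3]). To our knowledge, no queue with $C<C_{\rm WF}$ was known either.

In this paper we show that both alternatives occur in discrete time, and that weak feedback can increase capacity. In continuous time we decide the question for every regular service density. Table I compares these results with [3], [4].

Our starting point is the method of Zhou and Zhang [5] for optical multiple access, which builds on Verdú's decomposition of the exponential law [1], [6]. One prescribes a maxentropic law for a sum and obtains the missing independent summand by dividing transforms. With full feedback, one such division gives the optimal idle time of the server. With weak feedback the idle time is not under the transmitter's control, so we repeat the division for every packet. The problem then becomes whether all the quotients are nonnegative. Inverting a channel to reproduce a feedback-optimal output was used for POST channels in [7], and perturbatively in [8].

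**Table I. Comparison with earlier work**

| | [3], [4] | This paper |
|---|---|---|
| Discrete time | $C_{\rm WF}<C_{\rm F}$ for bounded service | $C<C_{\rm WF}=C_{\rm F}$ for nongeometric service with nearly constant hazard rate |
| Continuous time | $C_{\rm WF}<C_{\rm F}$ for a class of bounded service times | For regular densities, $C_{\rm WF}=C_{\rm F}$ iff service is a shifted exponential |
| Technique | Single-letter upper bounds | Repeated deconvolution of the optimal output |

Sec. II gives the model and preliminary facts. Secs. III and IV treat discrete and continuous time, and Sec. V concludes.

*Notation:* Logarithms are natural. $H$ is entropy or differential entropy, $H_b$ is binary entropy, $D(\cdot\|\cdot)$ is relative entropy, and $*$ is convolution. $F_V$ is the distribution function of $V$. Densities vanish on $(-\infty,0)$. The letter $K$ denotes finite positive constants that may change from line to line.

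## II. Single-Server Queue with Weak Feedback

Packet $i$ arrives at time $A_i$, enters service at $B_i=\max(A_i,D_{i-1})$, and departs at $D_i=B_i+S_i$, where $D_0=0$. The $S_i$ are i.i.d. and nonconstant, with mean $1/\mu$. In discrete time all these variables are integers. In continuous time $S$ has a density and $H(S)>-\infty$. The idle and interdeparture times are
$$W_i=B_i-D_{i-1},\qquad Y_i=D_i-D_{i-1}=W_i+S_i .$$

A code at output rate $\lambda\in(0,\mu)$ uses $n$ packets and $M$ equiprobable messages, satisfies $\mathbf E D_n\le n/\lambda$, and has rate $\lambda n^{-1}\log M$. The decoder sees $D^n$. The arrival $A_i$ is a function of the message alone, of the message and $B^{i-1}$, or of the message and $D^{i-1}$. The corresponding capacities are $C(\lambda)$, $C_{\rm WF}(\lambda)$ and $C_{\rm F}(\lambda)$.

**Lemma 1 ([1]–[4]).** *We have*
$$C(\lambda)\le C_{\rm WF}(\lambda)\le C_{\rm F}(\lambda)=\lambda\Big[\sup_{W\ge0,\ \mathbf EW\le 1/\lambda-1/\mu}H(W+S)-H(S)\Big],\tag{1}$$
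*where $W$ is independent of $S$. Equality holds throughout for exponential and for geometric service. The capacities $C,C_{\rm WF},C_{\rm F}$ are the suprema over $\lambda$. The function $C_{\rm F}(\lambda)$ is continuous and tends to $0$ at both ends of $(0,\mu)$.*

Let $d=\operatorname{ess\,inf}S$. Subtract $d$ from $S_i$, $(i-1)d$ from $A_i$ and $B_i$, and $id$ from $D_i$. This preserves the recursion, the idle times and the information available to each terminal. In the proofs we make this change, so that $\operatorname{ess\,inf}S=0$. The symbols $\lambda$ and $\mu$ keep their original meaning.

We need the standard optimality conditions for (1).

**Lemma 2.** *The supremum in (1) is attained by a unique law of $W$. It has $\mathbf EW=1/\lambda-1/\mu$ and $\operatorname{ess\,inf}W=0$. Let $g$ be the density or mass function of $Y=W+S$. There is $\gamma>0$ such that, with $c=\gamma\mathbf EY-H(Y)$ and $\psi(y)=\log g(y)+\gamma y-c$,*
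$$\mathbf E\psi(x+S)\ge0\quad\text{for all }x\ge0,\quad\text{with equality for }P_W\text{-a.e. }x.\tag{2}$$

*Proof:* The feasible laws form a weakly compact set. On it, entropy is upper semicontinuous, as is seen from relative entropy with respect to a law proportional to $e^{-\sqrt y}$. Strict concavity makes $g$ unique, and Laplace transforms then make $W$ unique.

The optimal value is a concave, nondecreasing and unbounded function of the bound on $\mathbf EW$. It therefore has a supergradient $\gamma>0$, and $W$ maximizes $H(W+S)-\gamma\mathbf EW$. In particular the bound is met, and $W$ cannot be translated to the left. Comparing $P_W$ with $(1-\epsilon)P_W+\epsilon\delta_x$ and letting $\epsilon\to0$ gives the inequality in (2). Its average over $P_W$ is zero, which gives the equality. ∎

From now on $W,Y,g$ denote these optimal objects, and $\rho=\Pr(W=0)<1$. Call a random pair $a_1\le a_2$ *admissible* if $a_1\sim W$ and, for an independent $S$, the variable $(a_2-a_1-S)^+$ has the law of $W$ and is independent of $a_1+S$.

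**Lemma 3.** *Let $\lambda_j\to\lambda\in(0,\mu)$.*

*(a) Suppose $C_{\rm WF}(\lambda_j)\to C_{\rm F}(\lambda)$. Then there are random variables $a_1\le a_2\le a_3\le\infty$, $X_2\ge0$ and $S_1\sim S$, with $S_1$ independent of $(a_1,a_2,a_3)$, that have the following properties. Put $Y_1=a_1+S_1$ and $W_2=(a_2-Y_1)^+$.*

- *The pair $(a_1,a_2)$ is admissible.*
- *Given $Y_1$, the pair $(W_2,W_2+X_2)$ is admissible almost surely.*
- *$X_2=a_3-a_2$ on $\{W_2>0\}$.*

*(b) Suppose $C(\lambda_j)\to C_{\rm F}(\lambda)$. Then for every $k$ there is a nonnegative, nondecreasing random arrival vector of length $k$, independent of the service times, whose interdeparture times are i.i.d. with law $g$.*

The proof is in the Appendix.

## III. Discrete-Time Queue

### A. Decomposition of the Geometric Law

Let $S\ge1$ and $s_j=\Pr(S=j+1)$, with $s_0>0$. Define $u_i$ by
$$\sum_{i\ge0}u_iz^i=\Big(\sum_{j\ge0}s_jz^j\Big)^{-1}.$$
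Put $\alpha=1-\lambda$. After the shift by $d=1$, the maxentropic interdeparture law is $g(y)=(1-\alpha)\alpha^y$. As in [5], [6], division gives the only idle-time law that can produce it, namely $p=u*g$. If $p\ge0$, then $p$ is optimal in (1). For every $\lambda$,
$$C_{\rm F}(\lambda)\le H_b(\lambda)-\lambda H(S).\tag{3}$$

### B. Weak-Feedback Capacity for Nearly Constant Hazard Rate

**Proposition 1.** *Let $\mu_0\in(0,1)$ and let $\Lambda\subset(0,\mu_0)$ be compact. There is $\delta>0$ such that every service time on $\{1,2,\dots\}$ with*
$$|\Pr(S=k\mid S\ge k)-\mu_0|\le\delta\quad\text{for all }k\ge1\tag{4}$$
*satisfies $C_{\rm WF}(\lambda)=C_{\rm F}(\lambda)=H_b(\lambda)-\lambda H(S)$ for all $\lambda\in\Lambda$.*

*Proof:* We construct a randomized weak-feedback policy whose interdeparture times are i.i.d. with law $g$.

*Step 1: The policy.* The transmitter keeps a list $(x_1,x_2,\dots)$ of positive integers, which is either infinite or terminated by a $0$. On learning $B_i$ it sets $A_{i+1}=B_i+x_1$. It then observes $B_{i+1}-B_i=\max(x_1,S_i)$, and there are two cases.

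- *Carry:* $x_1\ge1$ and $S_i\le x_1$. The transmitter deletes $x_1$ from the list. Here $W_{i+1}=x_1-S_i$.
- *Reset:* $x_1=0$ or $S_i>x_1$. The transmitter has learned $S_i=j$, and it draws a new list from a law $\kappa_j$. Here $W_{i+1}=0$.

The observation tells the transmitter which case occurred. Call $(W_i,\text{list})$ the state. We seek a law $\pi$ for the initial state, and laws $\kappa_j$, such that one step from $\pi$ gives
$$(Y_i,\text{ next state})\sim g\otimes\pi.\tag{5}$$
By induction the $Y_i$ are then i.i.d. with law $g$.

*Step 2: Repeated division.* A *word* $\xi$ is a finite initial segment of a list. Let $\pi_\xi(a)$ be the probability that the idle time is $a$ and the list begins with $\xi$. Write $F(a)=\sum_{i\le a}p(i)$. Define $\pi_\emptyset=p$ and, for $x\ge1$,
$$\pi_{(0)}(a)=\sum_{i=0}^a u_i\,g(a-i)F(i),\qquad \pi_{(x,\xi)}(a)=\sum_{i=0}^a u_i\,g(a-i)\,\pi_\xi(x+i).\tag{6}$$
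Define $\kappa_0(\xi)=\pi_\xi(0)/\rho$ and
$$\kappa_j(\xi)=\kappa_0(\xi)+\frac{s_0}{s_j}\sum_{n=1}^j s_{j-n}u_n\,\frac{\pi_\xi(n)-p(n)\kappa_0(\xi)}{F(n-1)}.\tag{7}$$
From (6), $\sum_{x\ge0}\pi_{(x)}=u*g=p$. By induction, $\sum_{x\ge0}\pi_{(\xi,x)}=\pi_\xi$ for every unterminated word. The $\kappa_j$ inherit this additivity, and $\kappa_j(\emptyset)=1$. Thus (6) and (7) define probability laws provided that they are nonnegative.

Assume this for the moment. We compute the probability that $Y_i=y$, the next idle time is $a$, and the next list begins with $\xi$. Since $s*u=\delta_0$, carries contribute
$$\sum_{\substack{0\le w\le y\\ y+a-w\ge1}}s_{y-w}\,\pi_{(y+a-w,\xi)}(w)=g(y)\pi_\xi(a)-\mathbf 1_{\{a=0\}}\,s_0\sum_{n=0}^y u_n\,g(y-n)\pi_\xi(n).\tag{8}$$
Resets contribute only when $a=0$. A reset with service time $j$ occurs exactly when $x_1\le(j-1)^+$. By (6), their contribution is
$$\sum_{n=0}^y g(y-n)\sum_{j=0}^n s_ju_{n-j}F\big(n-j+(j-1)^+\big)\kappa_j(\xi).\tag{9}$$
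For $n=0$ the inner sum is $\pi_\xi(0)$. For $n\ge1$ it is
$$F(n-1)\sum_{j=0}^n s_ju_{n-j}\kappa_j(\xi)+s_0u_np(n)\kappa_0(\xi)=s_0u_n\pi_\xi(n).$$
The last equality follows by multiplying (7) by $s_j$ and convolving with $u$. Hence (9) cancels the last term of (8), and (5) holds.

*Step 3: Nonnegativity.* Put $\beta=1-\mu_0$, so that $\beta<\alpha<1$. All estimates below are uniform in $\lambda\in\Lambda$.

As $\delta\to0$, (4) gives $s_0\to1-\beta$ and $s_{j+1}/s_j\to\beta$ uniformly in $j$. Fix $r$ with $\max(1/\alpha,\alpha/\beta)<r<1/\beta$. Then $(1-\beta z)\sum s_jz^j\to1-\beta$ in the Banach algebra with norm $\sum_i|c_i|r^i$. Inverting,
$$u_0\to\frac1{1-\beta},\qquad u_1\to-\frac{\beta}{1-\beta},\qquad \sum_{i\ge2}|u_i|r^i\to0.\tag{10}$$

Let $\eta_\xi(a)=\alpha^{-a}\pi_\xi(a)$. Then (6) becomes
$$\eta_\emptyset(a)=(1-\alpha)\sum_{i\le a}u_i\alpha^{-i},\qquad \eta_{(0)}(a)=(1-\alpha)\sum_{i\le a}u_i\alpha^{-i}F(i),$$
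$$\eta_{(x,\xi)}(a)=(1-\alpha)\alpha^x\sum_{i\le a}u_i\,\eta_\xi(x+i).\tag{11}$$
Fix a small $\epsilon>0$. We claim that, for small $\delta$, every word satisfies
$$\eta_\xi>0,\qquad \Big|\frac{\eta_\xi(a)}{\eta_\xi(1)}-1\Big|\le\epsilon\ \ (a\ge1),\qquad \frac{\eta_\xi(1)}{\eta_\xi(0)}\le1-\beta+K\epsilon,\tag{12}$$
where $K$ depends only on $\beta$.

For $\xi=\emptyset$ and $\xi=(0)$, the value $\eta_\xi(0)$ has a positive limit. The ratio $\eta_\xi(1)/\eta_\xi(0)$ tends to $1-\beta/\alpha$ and to $(1-\beta)(1-\beta/\alpha)$, respectively, and both limits lie in $(0,1-\beta)$. By (10), $\sup_{a\ge1}|\eta_\xi(a)-\eta_\xi(1)|\to0$. So (12) holds for these two words.

Suppose it holds for $\xi$, and divide (11) by $(1-\alpha)\alpha^x\eta_\xi(1)$. Since $x\ge1$, the result is $(1-\beta)^{-1}+O(\epsilon)$ at $a=0$ and $1+O(\epsilon)$ at $a=1$. Over $a\ge1$ it varies by at most $(1+\epsilon)\sum_{i\ge2}|u_i|$. Hence (12) holds for $(x,\xi)$, with a threshold on $\delta$ that does not depend on the word. This proves the claim, and $\pi\ge0$.

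Next, (7) reads
$$\frac{\kappa_j(\xi)}{\kappa_0(\xi)}=1+\sum_{n=1}^j\frac{s_0s_{j-n}u_n}{s_j}\cdot\frac{\rho\,\alpha^n}{F(n-1)}\Big[\frac{\eta_\xi(n)}{\eta_\xi(0)}-\frac{\eta_\emptyset(n)}{\eta_\emptyset(0)}\Big].$$
The brackets are bounded by (12), and $F\ge\rho$. For small $\delta$ we have $\alpha^ns_{j-n}/s_j\le r^n$. So the terms with $n\ge2$ sum to $o(1)$ by (10). For $n=1$ the first factor tends to $-1$, and the bracket is at most $\beta/\alpha-\beta+O(\epsilon)$. Therefore
$$\kappa_j(\xi)/\kappa_0(\xi)\ge1-\beta(1-\alpha)-O(\epsilon)>0 .$$

*Step 4: Coding.* A random codeword consists of an initial state and an independent list with law $\kappa_j$ for each packet and each $j$. Together with $Y^{i-1}$, the codeword determines $W_i$. The information density is therefore
$$\sum_{i=1}^n\big(\log s_{S_i}-\log g(Y_i)\big).$$
Both $(S_i)$ and $(Y_i)$ are i.i.d. sequences. By the law of large numbers and the random coding bound [9], any rate below $H(Y)-H(S)$ nats per packet has vanishing average error probability.

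To meet the time constraint, enlarge $\Lambda$ slightly and run the policy at a rate $\lambda'>\lambda$. By Markov's inequality, a codebook has $\mathbf ED_n\le n/\lambda$ with probability at least $1-\lambda/\lambda'$. Some such codebook also has small error probability. Letting $\lambda'\downarrow\lambda$ attains (3). ∎

### C. Comparison with the Capacity Without Feedback

**Proposition 2.** *In the setting of Proposition 1, suppose that $S$ is not geometric. If $\lambda_j\to\lambda\in\Lambda$, then $\limsup_jC(\lambda_j)<C_{\rm F}(\lambda)$.*

*Proof:* Otherwise Lemma 3(b) applies along a subsequence. The map from laws of nondecreasing arrival vectors to laws of departure vectors is injective. Indeed, $D^k\ge A^k$ coordinatewise and $\Pr(D^k=A^k\mid A^k)=s_0^k>0$, so the map is triangular. The vectors of Lemma 3(b) are thus consistent, and they define an infinite sequence $A$. Since $\mathbf EY>\mathbf ES$, we have $A_k\to\infty$ almost surely.

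Given $D_1=y$, the sequence $((A_{k+1}-y)^+)_{k\ge1}$ also produces i.i.d. outputs with law $g$. By injectivity it has the law of $A$. The case $y=0$ shows that the number $N_0$ of arrivals at time $0$ satisfies $\Pr(N_0=k)=(1-\rho)\rho^k$ and is independent of the later arrivals.

Let $N(y)$ count the arrivals in $(0,y]$. Let $E$ be an event about the arrivals after time $0$, and let $E_y$ be its translate by $y$. Then
$$\Pr\big(D_1=y,\ N_0+N(y)=k+1,\ E_y\big)=g(y)(1-\rho)\rho^k\Pr(E).$$
Splitting according to whether $N_0\ge1$ gives
$$\rho s_y\,\mathbf E\big[\rho^{-N(y)};N(y)\le k,\ E_y\big]+e_k=g(y)\Pr(E),\qquad 0\le e_k\le\rho^{-k}\Pr(N(y)=k+1).$$
Taking $E$ to be the sure event shows that $m(y)=\mathbf E\rho^{-N(y)}$ is finite. Hence $e_k\to0$, and
$$\rho s_y\,\mathbf E[\rho^{-N(y)};E_y]=g(y)\Pr(E).$$
It follows that $m(y)=g(y)/(\rho s_y)$ and that $m(y+t)=m(y)m(t)$. Thus $s_y=g(y)/(\rho\,m(1)^y)$ is geometric, a contradiction. ∎

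**Corollary 1.** *For every $\mu_0\in(0,1)$ there is $\delta>0$ such that every nongeometric service time obeying (4) satisfies*
$$C<C_{\rm WF}=C_{\rm F}=\log\big(1+e^{-H(S)}\big).$$

*Proof:* The right side of (3) has the unique maximizer $\lambda^*=1/(1+e^{H(S)})$, with the stated value. As $\delta\to0$, $\lambda^*$ converges to a point of $(0,\mu_0)$. Apply Propositions 1 and 2 on a neighborhood of that point. ∎

*Remark 1:* Strict inequality also occurs for unbounded service. Let $S-1$ be the sum of two independent geometric variables on $\{0,1,\dots\}$ with ratio $\beta<1/2$, and let $\lambda=1-2\beta$. Then $p\ge0$, $p(1)=0$ and $p(2)>0$. Since every $s_j$ is positive, no variable $(X-S)^+$ with $X$ independent of $S$ has this law. Lemma 3(a) gives $C_{\rm WF}(\lambda)<C_{\rm F}(\lambda)$. By the intermediate value theorem some $\beta$ makes $\lambda=\lambda^*$, and then $C_{\rm WF}<C_{\rm F}$. The example also indicates that [4, Theorem 3], which equates the single-letter bound with $C_{\rm F}(\lambda)$ for all unbounded service times, needs a further hypothesis. We do not use that theorem.

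## IV. Continuous-Time Queue

Call the density $f$ of $S$ *regular* if, with $d=\operatorname{ess\,inf}S$, it has bounded variation on compact subsets of $(d,\infty)$ and is monotone near $d$ and near $\infty$. Gamma, Weibull, lognormal, Pareto, inverse Gaussian, phase-type and uniform densities are regular.

**Proposition 3.** *Let $S$ have a regular density, finite mean and finite differential entropy. If $S-d$ is exponential, then $C_{\rm WF}(\lambda)=C_{\rm F}(\lambda)$ for all $\lambda$. Otherwise $C_{\rm WF}(\lambda)<C_{\rm F}(\lambda)$ for every $\lambda\in(0,\mu)$, and $C_{\rm WF}<C_{\rm F}$.*

*Proof:* The first assertion follows from Lemma 1 and the shift. Suppose that one of the strict inequalities fails. By Lemma 1, the hypothesis of Lemma 3(a) then holds for some $\lambda$. We take $d=0$ and show that $S$ is exponential. Steps 1–4 show that the optimal output is exponential. Step 5 carries out the division and uses the third packet.

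Put $X=a_2-a_1$ and $R(x)=\Pr(W>x)$. Since $W_2=(X-S_1)^+$ has the law of $W$, this law has density
$$q(x)=\mathbf Ef(X-x)\tag{13}$$
on $(0,\infty)$, and $g=\rho f+q*f$. Define
$$m_t(dw)=\Pr(a_1\in dw,\ a_2>t).$$
Admissibility gives
$$(m_t*f)(y)=g(y)R(t-y)\quad\text{for a.e. }y<t.\tag{14}$$

*Step 1: A domination inequality.* Let $s^*=\operatorname{ess\,sup}S>0$. If $\rho=0$, then $X\ge s^*$ almost surely, so $Y_1+W_2\ge s^*$. This is impossible, because $Y_1$ and $W_2$ are independent and each has essential infimum $0$. Hence $\rho>0$.

The variable $W$ is unbounded. Indeed, if its essential supremum were $L<\infty$, then $X\le L$ and $a_2\le2L$. But on $\{W_2>0\}$, $a_2=Y_1+W_2$ has essential supremum $2L+s^*$.

By (2), $\mathbf E[\psi(Y+x)-\psi(Y)]\ge0$. Jensen's inequality then gives
$$\Pr(Y>x)\ge e^{-\gamma x}.\tag{15}$$
Thus $\rho F_S(x)\le\gamma x$. By regularity $f$ is bounded, and hence so are $g$ and $q$.

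Let $E$ be either the sure event or $\{X_2=0\}$. On $\{W_2>0\}$ it agrees with $E'$, which is the sure event or $\{a_3=a_2\}$, respectively. Suppose that for some function $\varphi$,
$$\Pr(Y_1\in dy,\ W_2\in dx,\ E)=g(y)\varphi(x)\,dy\,dx,\qquad x>0.\tag{16}$$
Condition on $Y_1\le\epsilon$ and let $\epsilon\to0$. We have $\Pr(a_1>0,Y_1\le\epsilon)=o(F_S(\epsilon))$ and $\Pr(Y_1\le\epsilon)\sim\rho F_S(\epsilon)$. Testing against compactly supported continuous functions of $x$ gives
$$\Pr(a_1=0,\ a_2\in dx,\ E')=\rho\varphi(x)\,dx,\qquad x>0.\tag{17}$$
Keeping only the event $a_1=0$ in (16) now yields $\rho f(y)\varphi(x+y)\le g(y)\varphi(x)$ a.e.

The density $f$ is bounded below on compact subsets of some interval $(0,y_0)$. Splitting $y$ into equal steps and iterating, we obtain for every compact $J\subset(0,\infty)$
$$\varphi(x+y)\le K_J\,\varphi(x)\quad\text{for a.e. }x>0,\ y\in J.\tag{18}$$
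For the sure event, (16) holds with $\varphi=q$. Since $W$ is unbounded, $q$ is essentially bounded below on bounded intervals. In particular, equality holds in (2) at $x=0$ and at a.e. $x>0$.

*Step 2: Tails.* For $x\ge1$ and $z\ge0$, (18) gives
$$g(x+z)\ge\int_{x-1}^{x+1}q(w)f(x+z-w)\,dw\ge K^{-1}\Pr(x+2\le W\le x+3)\Pr(|S-z|\le1).$$
Take logarithms and average over $z\sim S$. The last factor contributes at least $-H(\lfloor S\rfloor)>-\infty$. Equality in (2) then gives $\Pr(x+2\le W\le x+3)\le Ke^{-\gamma x}$. Using (18) again, together with $F_S(1)\Pr(X>x+1)\le R(x)$, we get
$$q(x)+R(x)+\Pr(X>x)\le Ke^{-\gamma x}.\tag{19}$$

Let $0<s<\gamma$, $T\ge1$ and $e_N(y)=\min(e^{sy},N)$. Since $Y_1$ and $W_2$ are independent,
$$(1-\rho)\mathbf Ee_N(Y)=\mathbf E[e_N(Y_1);S_1<X]\le e^{\gamma T}\mathbf Ee^{sW}+\int_T^\infty f(z)e^{\gamma z}\,\mathbf E[e_N(a_1);X>z]\,dz,$$
$$F_S(1)\,\mathbf E[e_N(a_1);X>z]\le\mathbf E[e_N(Y_1);W_2>z-1]=R(z-1)\,\mathbf Ee_N(Y).$$
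By (19), the integral is at most $K\Pr(S>T)\mathbf Ee_N(Y)$. For large $T$ it can be absorbed into the left side. Letting $N\to\infty$ gives $\mathbf Ee^{sY}\le K\mathbf Ee^{sW}$, uniformly in $s$. Hence $\mathbf Ee^{\gamma S}<\infty$. Combining this with (15), we have for small $\epsilon>0$
$$\mathbf E\big[e^{(\gamma-\epsilon)W};W>0\big]\ge\frac1{K\epsilon}.\tag{20}$$

*Step 3: Differentiating (2).* Write $f_\gamma(y)=e^{\gamma y}f(y)$, and define $q_\gamma$ in the same way. The function $f_\gamma$ is integrable. It has finite total variation, because $f$ is bounded, regular and eventually nonincreasing.

By (17), $m_t=\rho R(t)\delta_0+m_t^+$, where $m_t^+$ has a density. Equation (14) becomes
$$\rho f(y)[R(t-y)-R(t)]=(m_t^+*f)(y)-(q*f)(y)R(t-y).$$
The right side is absolutely continuous, and $R$ is absolutely continuous and strictly decreasing. So $f$ is absolutely continuous on $[0,\infty)$, where $f(0)$ denotes $f(0+)$.

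Put $k(y)=e^{\gamma y}g(y)=e^{c+\psi(y)}$. Then
$$k=\rho f_\gamma+q_\gamma*f_\gamma,\qquad k'=\rho f_\gamma'+\ell,\qquad \ell=f(0)q_\gamma+q_\gamma*f_\gamma' .\tag{21}$$
Both $k$ and $\ell$ are bounded, and $f_\gamma'$ is integrable. In particular $\int g|\psi'|<\infty$.

For each $T$ we have $f(y-x)\le K_T\,g(y)$ for all $x\in[0,T]$ and $y>0$. Near $y=0$ this follows from $g\ge\rho f$ and the monotonicity of $f$. On compact subsets of $(0,\infty)$, $g$ is continuous and positive. For large $y$,
$$g(y)\ge\int_T^{T+1}q(w)f(y-w)\,dw\ge K^{-1}f(y-T)\ge K^{-1}f(y-x).$$
By Fubini's theorem and dominated convergence, $\mathbf E\psi(x+S)$ is continuously differentiable on $[0,\infty)$, with derivative $\mathbf E\psi'(x+S)$. Therefore
$$\mathbf E\psi(x+S)=\mathbf E\psi'(x+S)=0\quad\text{for all }x\ge0.\tag{22}$$
Averaging over $W$ gives $\int(g'+\gamma g)=0$, that is,
$$k(0)=g(0)=\gamma.\tag{23}$$

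*Step 4: The output is exponential.* Write $\langle v\rangle=\epsilon\int_0^\infty e^{-\epsilon y}v(y)\,dy$, and let $\epsilon\to0$ in all limits. Put $s=\gamma-\epsilon$, and let $\chi$ be $\psi$ or $\psi'$. Since $S_1$ is independent of $(a_1,a_2)$, (22) gives $\mathbf E[\chi(Y_1)e^{sa_2}]=0$. By admissibility,
$$\mathbf E[e^{sa_2}\mid Y_1=y]=e^{sy}\big(\mathbf E[e^{sW};W>0]+\theta(y)\big),\qquad0\le\theta\le\rho.$$
All integrals converge, because $k\psi$ is bounded and $k\psi'=k'$. With (20) we conclude that
$$\Big|\int_0^\infty e^{-\epsilon y}k\chi\,dy\Big|\le K\langle k|\chi|\rangle.\tag{24}$$

Take $\chi=\psi$. Then (24) gives $\langle k\psi\rangle\to0$. By (22) and Jensen's inequality, $\mathbf Ek(x+S)\ge e^c$ for all $x$. Since $k$ is bounded, $\liminf\langle k\rangle\ge e^c$. Also $k\psi-k+e^c\ge K^{-1}(k-e^c)^2$. Consequently
$$\langle|k-e^c|\rangle\to0.\tag{25}$$

We next show that $\langle|k'|\rangle\to0$. The function $q_\gamma*f_\gamma'$ is uniformly continuous. By (13), $q_\gamma$ is the convolution of the integrable function $z\mapsto e^{\gamma z}f(-z)$ with the measure $e^{\gamma z}P_X(dz)$. By (19), that measure has bounded mass on unit intervals. It follows that
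$$\omega(h)=\sup_{0\le z\le h}\ \sup_{n\ge0}\int_n^{n+1}|\ell(y+z)-\ell(y)|\,dy\longrightarrow0\qquad(h\to0).$$
Now use
$$|k'(y)|\le\frac{|k(y+h)-k(y)|}{h}+\frac1h\int_0^h|k'(y+z)-k'(y)|\,dz.$$
By (21) and (25), $\limsup\langle|k'|\rangle\le\omega(h)$ for every $h$, which proves the assertion.

Finally take $\chi=\psi'$ in (24). The left side is $|\langle k\rangle-k(0)|$, and the right side tends to $0$. By (23) and (25), $e^c=\gamma$. Thus
$$D\big(g\,\|\,\gamma e^{-\gamma y}\big)=c-\log\gamma=0,$$
and $g(y)=\gamma e^{-\gamma y}$.

*Step 5: The third packet.* Convolve (14) with $P_W$, which turns $f$ into $g$. Then apply $1+\gamma^{-1}\,d/dy$, which turns $g$ into $\delta_0$. On $0<w<t$, the measure $m_t$ is found to have density
$$R(t)q(w)+\rho e^{-\gamma w}q(t-w)+\int_0^w q(w-y)q(t-y)e^{-\gamma y}\,dy.\tag{26}$$
By (13), $q$ has bounded variation, so $q(0+)$ exists. Let $t$ decrease to $w$ through the next dyadic point above $w$, and subtract the limit from $q(w)$. This shows that $\Pr(a_1\in dw,\ a_2=a_1)$ has, on $(0,\infty)$, the density
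$$\tau(w)=F_W(w)q(w)-\rho\,q(0+)e^{-\gamma w}-\int_0^w q(x)^2e^{-\gamma(w-x)}\,dx.\tag{27}$$

This computation applies to every admissible pair. In particular it applies to $(W_2,W_2+X_2)$ given $Y_1$. Hence (16) holds with $E=\{X_2=0\}$ and $\varphi=\tau$, and so does (18).

Since $F_W(0)=\rho$, (27) gives $\tau(0+)=0$. Integrating (18) over $y\in J$ and letting $x\to0$ forces $\tau=0$ a.e. Therefore
$$F_W(w)q(w)e^{\gamma w}=\rho\,q(0+)+\int_0^wq(x)^2e^{\gamma x}\,dx .$$
So $q$ has an absolutely continuous version, and differentiation gives $F_W\cdot(q'+\gamma q)=0$. Thus $q(x)=(1-\rho)\gamma e^{-\gamma x}$, which is the mixed law of [5], [6]. One last division gives
$$\mathbf Ee^{-zS}=\frac{\gamma/(\gamma+z)}{(\gamma+\rho z)/(\gamma+z)}=\frac{\gamma}{\gamma+\rho z}.$$
Hence $S$ is exponential. ∎

*Remark 2:* The two time models differ in the probability that a packet is scheduled immediately behind its predecessor. For geometric service, $\pi_{(0)}(a)$ is strictly positive, which leaves room for perturbation. For exponential service the corresponding density $\tau$ vanishes identically, and (18) prevents it from growing away from $\tau(0+)=0$.

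## V. Concluding Remarks

In discrete time, weak feedback is as good as full feedback on a neighborhood of every geometric law, and it is strictly better than no feedback at the other laws in that neighborhood. In continuous time, among regular densities, it is as good as full feedback only for shifted exponential service.

Some questions remain. We have not described the full set of discrete service laws with $C_{\rm WF}=C_{\rm F}$, and we have not computed $\delta$. Proposition 3 uses regularity, which may be unnecessary. We have also not treated the intermediate forms of feedback introduced in [4].

## Appendix: Proof of Lemma 3

That good codes approximate the optimal output law is a known principle [10]. Choose codes at output rates $\lambda_j$, with lengths $n\to\infty$ and vanishing error probabilities, whose rates tend to $C_{\rm F}(\lambda)$. The message and $Y^{i-1}$ determine $W_i$. So the mutual information between the message and $Y^n$ is $H(Y^n)-nH(S)$. Fano's inequality and the time constraint give
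$$H(Y^n)\ge nH(Y)-o(n),\qquad\sum_i\mathbf EY_i\le n\mathbf EY+o(n).$$
By (2), $-\mathbf E\log g(Y_i)\le\gamma\mathbf EY_i-c$. Hence $D(P_{Y^n}\|g^{\otimes n})=o(n)$.

Relative entropy with respect to a product law is superadditive. For each fixed $k$ we can therefore choose $i=i(n)$ so that the law of $(Y_{i+1},\dots,Y_{i+k})$ tends to $g^{\otimes k}$ in total variation.

For (b), consider the running maxima of $(A_{i+l}-D_i)^+$, $1\le l\le k$. They are independent of $S_{i+1},\dots,S_{i+k}$, and they produce this block of outputs. They are tight, being at most $Y_{i+1}+\dots+Y_{i+k}$. Any weak limit has the required property.

For (a), take $k=3$ and define
$$a_1=B_{i+1}-D_i,\qquad a_2=\max(A_{i+2},B_{i+1})-D_i,\qquad X_2=(A_{i+3}-B_{i+2})^+ .$$
Let $a_3-a_2$ be the value that $X_2$ would take if $B_{i+2}$ were $D_i+a_2$. Under weak feedback, $(a_1,a_2,a_3)$ is a function of the message and $S^i$. The variable $X_2$ is a function of the message and $S^{i+1}$.

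The variables $a_1,a_2,X_2$ are bounded by the sum of the block, and we regard $a_3$ as a point of $[0,\infty]$. Pass to a joint weak limit with the three service times, relabeled $S_1,S_2,S_3$. The independence relations survive. The open event $\{a_2>a_1+S_1,\ X_2\ne a_3-a_2\}$ keeps probability zero. By continuity,
$$Y_1=a_1+S_1,\qquad Y_2=W_2+S_2,\qquad Y_3=(X_2-S_2)^++S_3$$
are i.i.d. with law $g$.

Dividing conditional Laplace transforms by that of $S$ shows three things. First, $a_1\sim W$. Second, $W_2\sim W$ independently of $Y_1$. Third, $(X_2-S_2)^+\sim W$ independently of $(Y_1,Y_2)$. Since $S_2$ is independent of $(Y_1,W_2,X_2)$, these give the two admissibility assertions. ∎
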